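\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}

\title{A Geometric Analysis of the Orthogonal HCIZ Distribution}
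\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a random orthogonal matrix with density proportional to $\exp(\Tr(AUBU^T)/2)$ be generated in polynomial time? This is known over the unitary group and has been left open over the orthogonal group. We give a positive answer, for every symmetric $A$ and at every temperature, when the eigenvalues of $B$ are an equilibrium of repelling charges in a convex field. This covers an open set of spectra, the equally spaced weights of Brockett's cost, and the zeros of the classical orthogonal polynomials. We prove a sharp variance inequality whose constants do not depend on $A$. From it we obtain a sampler with pointwise relative error $\eps$, and a randomized approximation scheme for the orthogonal Harish-Chandra--Itzykson--Zuber integral. The proofs rest on exact self-concordance identities for the block Rayleigh quotient along plane rotations. The problem remains open when neither spectrum is restricted.
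\end{abstract}

\section{Introduction}
\label{sec:introduction}
The Harish-Chandra--Itzykson--Zuber (HCIZ) distribution \cite{hc57,iz80} is the exponential family on the set of matrices with a prescribed spectrum. Its real version is a matrix Bingham distribution in directional statistics \cite{chikuse03}, the exponential mechanism for private spectral analysis \cite{css13,kt13}, and the Gibbs measure of Brockett's cost for diagonalizing a matrix \cite{brockett91}. It is easy to write down and difficult to simulate. Its support is curved, and its potential has exponentially many saddle points.

Two approaches to sampling it have led to guarantees. The first exploits explicit integration. \cite{gllr21} samples exactly in this way when $B$ has rank one. For the \emph{unitary} group, Leake, McSwiggen and Vishnoi \cite{lmv21} handle all $A$ and $B$ by passing to a log-linear density on the Gelfand--Tsetlin polytope. Over the reals the corresponding density has inverse square root singularities and is not log-concave, and they record efficient sampling on orthogonal orbits as an open problem, with reference to \cite[Section 2.5.2]{chikuse03}. The second approach runs a Markov chain, such as a Gibbs sampler \cite{hoff09} or a Langevin diffusion. The Bakry--\'Emery criterion \cite{be85} controls the latter at high temperature, while landscape arguments \cite{le23,capel26} work at low temperature under quantitative assumptions on the critical points.

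Recent work has also treated the limit of large dimension. Yun and Dudeja \cite{yd25} give an asymptotically exact sampler when $B$ is a projector of fixed rank, and Maillard and Mourrat \cite{mm26} compute the leading asymptotics of extensive-rank HCIZ integrals. We know of no polynomial-time guarantee at all temperatures for a real $d \times d$ matrix $B$ with $d$ distinct eigenvalues.

Our key identities resemble a result from the statistical analysis of PCA. El Hanchi, Erdogdu and Maddison \cite{eem25} showed that the block Rayleigh quotient is generalized self-concordant, in the sense of \cite{bach10}, along geodesics issuing from its minimizer. Its derivatives control one another, with constants that do not involve the matrix. The HCIZ potential is a positive combination of block Rayleigh quotients. We observe that along geodesics that rotate a single plane, its derivatives satisfy a set of identities valid at every point. They allow us to remove $A$ from the Bochner formula altogether.

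We obtain two main results. Theorem \ref{thm:variance} is a sharp variance inequality, uniform in $A$, under a condition on the spectrum of $B$ that we call \emph{balance}. Theorem \ref{thm:sampler} shows that, under the same condition, a Metropolis chain samples the distribution in polynomial time, and Corollary \ref{cor:integral} approximates its normalizing constant. This settles the sampling problem when one spectrum is balanced and the other is arbitrary, and in particular for Brockett's cost with equally spaced weights. We do not settle it for two arbitrary spectra.

Section \ref{sec:setup} defines the problem and the geometric objects we use. Section \ref{sec:variance} states the variance inequality, Section \ref{sec:self-concordance} the self-concordance identities behind it, and Section \ref{sec:sampling} the algorithmic results. Section \ref{sec:discussion} discusses what is left open. All proofs are in the Appendix.

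\section{Problem setup \& Background}
\label{sec:setup}
Let $d \geq 2$, let $A$ be a real symmetric $d \times d$ matrix, and let $B = \diag(b_1, \dotsc, b_d)$ with $b_1 > \dotsb > b_d$. For $U \in \SO(d)$ with columns $u_1, \dotsc, u_d$, set
\begin{equation}
\label{eq:measure}
    F(U) \coloneqq -\frac{1}{2}\Tr(AUBU^T) = -\frac{1}{2}\sum_{i=1}^{d} b_i\, u_i^TAu_i, \qquad \mu(\mathrm{d}U) \coloneqq \frac{1}{Z} e^{-F(U)} \dd U.
\end{equation}
Here $\mathrm{d}U$ is the Haar probability measure, and the normalizing constant $Z$ is the orthogonal HCIZ integral. If $U_k$ denotes the first $k$ columns of $U$, then up to an additive constant
\begin{equation*}
    F(U) = \sum_{k=1}^{d-1} (b_k - b_{k+1}) \cdot \Big(-\frac{1}{2}\Tr(U_k^TAU_k)\Big),
\end{equation*}
so that $F$ is a positive combination of negative block Rayleigh quotients of all ranks.

The temperature is absorbed in $A$. We write $\spr(A) \coloneqq \lambda_{\max}(A) - \lambda_{\min}(A)$, and fix any number
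\begin{equation*}
    \sigma \geq \spr(A) \cdot \spr(B).
\end{equation*}
As in \cite{gllr21} and \cite[Theorem 1.4]{lmv21}, polynomial time allows a polynomial dependence on $\sigma$. We count operations on real numbers, including square roots, exponentials, and draws of uniform and Gaussian variables.

Flipping the last column of a sample with probability $1/2$ turns $\mu$ into its counterpart on the full orthogonal group. There, translating $U$ diagonalizes any symmetric $B$, and transposing $U$ exchanges the two matrices. Our hypotheses on $B$ may therefore be placed on $A$ instead.

\paragraph{The signs of the columns.} Let $\Gamma \subset \SO(d)$ be the group of diagonal sign matrices of determinant one. Since $F(UQ) = F(U)$ for $Q \in \Gamma$, the potential has at least $2^{d-1}$ minimizers, and no variance inequality on $\SO(d)$ can be uniform in $A$. These signs carry no information. We call $f$ a \emph{flag function} if $f(UQ) = f(U)$ for all $Q \in \Gamma$. These are the functions on the flag manifold $\SO(d)/\Gamma$, or equivalently the functions of $UBU^T$.

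\paragraph{Balanced spectra.} Define
\begin{equation}
\label{eq:force}
    h_i \coloneqq \sum_{l \neq i} \frac{1}{b_i - b_l}, \qquad b_{ij} \coloneqq b_i - b_j, \qquad h_{ij} \coloneqq h_i - h_j, \qquad \gamma \coloneqq \min_{i<j} b_{ij}h_{ij}.
\end{equation}
The number $h_i$ is the force exerted on a unit charge at $b_i$ by the others, under logarithmic repulsion. We say that $B$ is \emph{balanced} if $h_1 \geq \dotsb \geq h_d$, that is if $\gamma \geq 0$, and \emph{strictly balanced} if $\gamma > 0$. Both properties are invariant under shifts and positive scalings of $B$, and the second is an open condition.

\subsection{Background on the flag manifold}
\label{subsec:flag}
\textbf{Plane rotations.} For $i \neq j$, let $E_{ij} \coloneqq e_je_i^T - e_ie_j^T$. The curve $t \mapsto Ue^{tE_{ij}}$ replaces $(u_i, u_j)$ by $(u_i\cos t + u_j \sin t,\, u_j \cos t - u_i \sin t)$ and fixes the other columns. For $i \leq k < j$, the span of the first $k$ columns then follows a Grassmannian geodesic with a single nonzero principal angle. As $e^{\pi E_{ij}} \in \Gamma$, flag functions are $\pi$-periodic along this curve.

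\textbf{Gradients.} We write
\begin{equation*}
    D_{ij}f(U) \coloneqq \frac{\mathrm{d}}{\mathrm{d}t} f(Ue^{tE_{ij}})\Big|_{t=0}, \qquad \abs{\nabla f}^2 \coloneqq \sum_{i<j} (D_{ij}f)^2.
\end{equation*}
This is the gradient for the bi-invariant metric $\abs{E}^2 \coloneqq \sum_{i<j} E[i,j]^2 = \norm{E}_F^2/2$ on skew-symmetric matrices. Norms, inner products and variances of functions refer to $L^2(\mu)$ unless we say otherwise.

\textbf{Generators.} The adjoint of $D_{ij}$ in $L^2(\mu)$ is $D_{ij}^* = -D_{ij} + (D_{ij}F)$. We set
\begin{equation}
\label{eq:generator}
    L_{ij} \coloneqq D_{ij}^*D_{ij} = L_{ji}, \qquad \mathcal{L} \coloneqq \sum_{i<j} \frac{L_{ij}}{b_{ij}^2}.
\end{equation}
The operator $-\sum_{i<j}L_{ij}$ generates the Langevin diffusion of $\mu$ on $\SO(d)$, a noisy version of Brockett's double bracket flow. Up to a constant factor, $-\mathcal{L}$ generates the Langevin diffusion on the orbit $\{UBU^T\}$ equipped with the Frobenius metric.

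\section{A sharp variance inequality}
\label{sec:variance}
Our first main result is the following.
\begin{theorem}
\label{thm:variance}
    Assume that $B$ is strictly balanced. Then for every symmetric $A$ and every $C^1$ flag function $f$,
    \begin{equation}
    \label{eq:variance}
        \Var(f) \leq \sum_{i<j} \frac{\norm{D_{ij}f}^2}{2\,(b_i - b_j)(h_i - h_j)}.
    \end{equation}
    Equality holds when $A = 0$ and $f(U) = \sum_i h_i\, u_i^TMu_i$, for any symmetric $M$.
\end{theorem}
The weights in (\ref{eq:variance}) do not involve $A$, so the inequality holds at every temperature and requires no eigengap of $A$. For these weights, the equality case says that the uniform measure has the smallest spectral gap in the entire exponential family. There is also a simple way to read the bound. If $A$ has well separated eigenvalues $a_1 > \dotsb > a_d$, then $\mu$ is nearly Gaussian, and the rotation angle in the plane $(i,j)$ has variance close to $1/(b_{ij}(a_i - a_j))$. Theorem \ref{thm:variance} says that the bound suggested by this approximation holds for all $A$, once $a_i$ is replaced by $2h_i$.

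\textbf{Relationship with existing work and assumptions.} Inequality (\ref{eq:variance}) has the form of the Brascamp--Lieb inequality \cite{bl76}, but $F$ is not geodesically convex: its Hessian can have negative eigenvalues of order $\sigma$. The Ricci curvature of $\SO(d)$ is of order $d$, so the criterion of \cite{be85} stops applying once $\sigma$ exceeds a constant multiple of $d$. Theorem \ref{thm:variance} has no such threshold. In exchange it constrains the shape of the spectrum of $B$. Example \ref{ex:balanced} shows that many standard spectra satisfy the constraint, and the next corollary treats the most common choice of weights.

\begin{corollary}[Brockett's cost]
\label{cor:brockett}
    Let $b_i = d - i$. Then $\gamma \geq 4/d$, and for every symmetric $A$ and every $C^1$ flag function $f$,
    \begin{equation*}
        \Var(f) \leq \frac{d}{8} \sum_{i<j} \frac{\norm{D_{ij}f}^2}{(j-i)^2}.
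    \end{equation*}
    The constant $d/8$ cannot be replaced by anything smaller than $(d+1)/12$.
\end{corollary}
In particular, on flag functions, the noisy double bracket flow with these weights has relaxation time at most $d/8$, whatever the matrix being diagonalized and however weak the noise is relative to the drift.

\begin{example}[Equilibria in convex fields]
\label{ex:balanced}
    Let $W$ be a differentiable convex function on an interval, and let $b$ be a critical point of
    \begin{equation*}
        \sum_{i} W(b_i) - \sum_{i<j} \log(b_i - b_j).
    \end{equation*}
    Then $h_i = W'(b_i)$. So $B$ is balanced, and strictly so if $W$ is strictly convex. By Stieltjes' electrostatic relations \cite[Section 6.7]{szego}, this includes the zeros of the Hermite, Laguerre and Jacobi polynomials, for which respectively
    \begin{equation*}
        h_i = b_i, \qquad h_i = \frac{1}{2} - \frac{\alpha+1}{2b_i}, \qquad h_i = \frac{\alpha+1}{2(1-b_i)} - \frac{\beta+1}{2(1+b_i)}, \qquad \alpha, \beta > -1.
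    \end{equation*}
    In the Hermite case, Theorem \ref{thm:variance} states that the spectral gap of $\mathcal{L}$ on flag functions is at least $2$ for every $A$ and $d$, with equality at $A = 0$.
\end{example}

\section{Self-concordance along plane rotations}
\label{sec:self-concordance}
Proposition 1 of \cite{eem25} concerns the restriction $g$ of a negative block Rayleigh quotient to a geodesic from its minimizer, with largest principal angle $\theta < \pi/4$. It states that $\abs{g'''(t)} \leq 2\theta\tan(2t\theta)\,g''(t)$, and it comes from the fact that $g$ is a trigonometric sum whose frequencies do not depend on the matrix. Similar relations hold on the whole manifold, including at the saddle points, if we only rotate one plane at a time.

\begin{proposition}[Self-concordance identities]
\label{prop:self-concordance}
    For every symmetric $A$ and distinct indices $i, j, l, m$, the following hold at every point of $\SO(d)$:
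    \begin{equation}
    \label{eq:identities}
        D_{ij}^3F = -4\,D_{ij}F, \qquad D_{ij}D_{jl}F = -\frac{b_{jl}}{b_{li}}\,D_{li}F, \qquad D_{ij}D_{lm}F = 0.
    \end{equation}
\end{proposition}
The computation is short, and what matters is that each identity deals with one part of the Hessian of $F$. The first gives a spectral gap of at least $4$ on every circle $t \mapsto Ue^{tE_{ij}}$, and this absorbs the diagonal entries. The second expresses the off-diagonal entries as \emph{first} derivatives of $F$, which an integration by parts against $e^{-F}$ removes. The third says that the remaining entries vanish. What is left is a sum of squares and an explicit term that depends only on $B$.

\begin{proposition}[Curvature bound]
\label{prop:curvature}
    For every symmetric $A$, every $b_1 > \dotsb > b_d$, and every smooth flag function $f$,
    \begin{equation*}
        \norm{\mathcal{L}f}^2 \geq \sum_{i<j} \frac{2h_{ij}}{b_{ij}^3}\, \norm{D_{ij}f}^2.
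    \end{equation*}
\end{proposition}
Theorem \ref{thm:variance} follows from this by H\"ormander's duality argument \cite{hormander65}. The general plan of the proof has precedents. Inserting one-dimensional spectral gaps into the Bochner formula goes back to work of Helffer and Ledoux on spin systems \cite{ledoux01}. Expanding the square of a generator over small subsystems is the method of Knabe \cite{knabe88}, which Caputo \cite{caputo08} applied to triples of particles in the Kac walk. In the Helffer--Ledoux argument the off-diagonal Hessian is assumed small or of a given sign. Here it is neither, and (\ref{eq:identities}) eliminates it exactly.

\section{Sampling guarantee}
\label{sec:sampling}
We use a Metropolis chain with small random rotations as proposals. Let
\begin{equation*}
    N \coloneqq \binom{d}{2}, \qquad r \coloneqq \frac{1}{3\sqrt{d}\,(1+\sigma)}.
\end{equation*}
Draw $U^{(0)}$ from the Haar measure. Given $U = U^{(t)}$, proceed as follows.
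\begin{enumerate}
    \item Draw a uniform point on the sphere of radius $r$ in $\R^{N+6}$. Let $S$ be the skew-symmetric matrix whose entries above the diagonal are its first $N$ coordinates.
    \item Form the rotation $R = (I - S)^{-1}(I + S)$.
    \item Set $U^{(t+1)} = RU$ with probability $\frac{1}{2}\min\{1, e^{F(U) - F(RU)}\}$, and $U^{(t+1)} = U$ otherwise.
\end{enumerate}
Each step takes $O(d^3)$ operations. Our second main result bounds the number of steps.

\begin{theorem}
\label{thm:sampler}
    Assume that $B$ is balanced, and let $A$ be any symmetric matrix. Let $\eps \in (0,1)$ and $K \coloneqq \min\{1/(2\gamma),\, d^{11}(1+\sigma)^2\}$, where $1/0 = \infty$. If
    \begin{equation}
    \label{eq:steps}
        t \geq 900\,(1+K)\,d^5(1+\sigma)^2 \Big[\frac{d\sigma}{2} + d^2\log\big(13d(1+\sigma)\big) + \log\frac{18}{\eps}\Big],
    \end{equation}
    then the law of $U^{(t)}$ has a density with respect to $\mu$ that takes its values in $[1-\eps, 1+\eps]$.
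\end{theorem}
The running time is thus polynomial in $d$, $\sigma$ and $\log(1/\eps)$, uniformly over all balanced spectra. For equally spaced weights one has $K \leq d/8$. The guarantee is pointwise, and so is stronger than one in total variation. In (\ref{eq:steps}), the factor in front of the bracket bounds the relaxation time of the chain. The first two terms in the bracket pay for the uniform start and for the passage from $L^2$ to $L^\infty$. We have not tried to optimize the exponents.

The usual reduction from counting to sampling \cite{jvv86} then gives the normalizing constant.

\begin{corollary}[The orthogonal HCIZ integral]
\label{cor:integral}
    Assume that $B$ is balanced. There is a randomized algorithm that, for every symmetric $A$ and $\eps \in (0,1)$, uses a number of operations polynomial in $d$, $\sigma$ and $1/\eps$, and returns $\widehat{Z}$ with $\abs{\widehat{Z} - Z} \leq \eps Z$ with probability at least $3/4$.
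\end{corollary}

\begin{remark}[Nearly balanced spectra]
\label{rem:nearly}
    The proof of Theorem \ref{thm:sampler} uses balance only through the inequality $\Var(f) \leq K\norm{\nabla f}^2$. Let $B'$ be a balanced diagonal matrix, with constant $K'$ for the pair $(A, B')$. By (\ref{eq:osc}) and (\ref{eq:holley}) below, the theorem then holds for $B$ with $K = K'\exp(d \spr(A)\spr(B - B')/4)$.
\end{remark}

\begin{example}[Private PCA at all ranks]
\label{ex:privacy}
    Let $x_1, \dotsc, x_n \in \R^d$ have norm at most one, and let $\Sigma = \sum_s x_sx_s^T$. Take $b_i = (d-i)/(d-1)$ and $A = \alpha\Sigma$ with $\alpha > 0$. The score
    \begin{equation*}
        \Tr(\Sigma UBU^T) = \frac{1}{d-1}\sum_{k=1}^{d-1} \Tr(U_k^T\Sigma U_k)
    \end{equation*}
    is the captured variance averaged over all ranks. Replacing one data point changes it by at most one. Hence $\mu$ is an $\alpha$-differentially private exponential mechanism \cite{mt07} that releases a whole ordered basis of principal components. With $\sigma = \alpha n$, Theorem \ref{thm:sampler} implements it in polynomial time, and the output satisfies pure differential privacy with parameter $\alpha + \log\frac{1+\eps}{1-\eps}$.
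\end{example}

\section{Discussion}
\label{sec:discussion}
We asked whether the orthogonal HCIZ distribution can be sampled in polynomial time. We found that it can, for every $A$, as soon as the forces
\begin{equation*}
    h_i = \sum_{l \neq i} \frac{1}{b_i - b_l}
\end{equation*}
are ordered like the eigenvalues $b_i$. When they are strictly ordered, they also determine a sharp variance inequality that holds throughout the exponential family.

Our results have two main limitations. The first is the balance condition. It excludes repeated eigenvalues and well separated clusters. It is also sensitive to irregular spacing, so that a typical random spectrum should not be expected to satisfy it. Proposition \ref{prop:curvature} remains true for unbalanced spectra with distinct eigenvalues, but some of its weights are then negative. We have no evidence that mixing is actually slow in that case. Compensating for the negative weights would require using the squares that our proof discards.

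The second limitation is the polynomial dependence on $\sigma$ in Theorem \ref{thm:sampler}. It comes from the isotropic proposals and the uniform start, since Theorem \ref{thm:variance} is free of $\sigma$. In the unitary case, a logarithmic dependence is achievable in total variation \cite{lmv21}. Proposals adapted to the Hessian at the minimizer, which is the geometry used in \cite{eem25}, are a natural candidate for achieving it here. It would also be interesting to know whether (\ref{eq:variance}) can be strengthened to a logarithmic Sobolev inequality.

\appendix

\section{Further background on the rotation group}
\label{apdx:background}
\paragraph{Commutators.} Viewing the columns as functions of $U$, we have $D_{ij}u_i = u_j$, $D_{ij}u_j = -u_i$, and $D_{ij}u_l = 0$ for $l \notin \{i,j\}$. A vector field is determined by its action on the columns. Hence, for distinct $i, j, l, m$,
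\begin{equation}
\label{eq:commutators}
    D_{ji} = -D_{ij}, \qquad [D_{ij}, D_{jl}] = D_{li}, \qquad [D_{ij}, D_{lm}] = 0.
\end{equation}

\paragraph{Integration by parts.} Invariance of the Haar measure gives $\int D_{ij}(ge^{-F}) \dd U = 0$ for smooth $g$, that is,
\begin{equation}
\label{eq:ibp}
    \int (D_{ij}F)\, g \dd\mu = \int D_{ij}g \dd\mu.
\end{equation}
This yields the formula for $D_{ij}^*$ in Section \ref{subsec:flag}. Right translation by an element of $\Gamma$ preserves $F$ and changes $D_{ij}$ by at most a sign. It therefore commutes with $L_{ij}$ and $\mathcal{L}$.

\paragraph{Centering.} Adding multiples of the identity to $A$ and $B$ changes $F$ by an explicit constant and leaves $\mu$ unchanged. We may thus assume, when convenient, that $\norm{A}_{\op} = \spr(A)/2$ and $\norm{B}_{\op} = \spr(B)/2$. Then $\abs{F} \leq d\sigma/8$. Writing $\osc$ for the maximum minus the minimum, we get for any two symmetric matrices
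\begin{equation}
\label{eq:osc}
    \osc_U \frac{1}{2}\Tr(AUBU^T) \leq \frac{d}{4}\spr(A)\spr(B).
\end{equation}

\paragraph{Bounded perturbations.} Let $\mu'$ be a probability measure and let $\mu \propto e^{\phi}\mu'$. Since $\Var(f) = \min_c \int (f-c)^2 \dd\mu$, we have the Holley--Stroock principle \cite{hs87}:
\begin{equation}
\label{eq:holley}
    \Var_{\mu'}(f) \leq K'\int \abs{\nabla f}^2 \dd\mu' \quad \Longrightarrow \quad \Var_{\mu}(f) \leq e^{\osc \phi} K' \int \abs{\nabla f}^2 \dd\mu.
\end{equation}

\paragraph{Cayley coordinates.} The map $S \mapsto R = (I-S)^{-1}(I+S)$ is a diffeomorphism from the skew-symmetric matrices onto the rotations without the eigenvalue $-1$. Its inverse is $S = (R-I)(R+I)^{-1}$, and $-S$ corresponds to $R^T$. Differentiating $R = 2(I-S)^{-1} - I$ gives
\begin{equation}
\label{eq:cayley}
    R^{-1}\dot{R} = 2(I+S)^{-1}\dot{S}(I-S)^{-1}.
\end{equation}
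The linear map $H \mapsto MHM^T$ on skew-symmetric matrices has determinant $\det(M)^{d-1}$. So in these coordinates the Haar measure is proportional to $\det(I+S)^{-(d-1)}\dd S$. The nonzero eigenvalues of $S$ are pairs $\pm \mathrm{i}s_a$ with $\sum_a s_a^2 = \abs{S}^2$. Hence
\begin{equation}
\label{eq:cayley_bounds}
    \norm{I \pm S}_{\op}^2 \leq 1 + \abs{S}^2, \qquad \norm{(I \pm S)^{-1}}_{\op} \leq 1, \qquad 1 \leq \det(I \pm S) \leq e^{\abs{S}^2}.
\end{equation}

\section{Analysis of the weighted Rayleigh quotient}
\label{apdx:analysis}
\subsection{The self-concordance identities}
\begin{proof}[Proof of Proposition \ref{prop:self-concordance}]
    Write $A_{ij} \coloneqq u_i^TAu_j$. The rules for differentiating the columns give
    \begin{equation}
    \label{eq:first_derivatives}
        D_{ij}F = -b_{ij}A_{ij}, \qquad D_{ij}A_{ij} = A_{jj} - A_{ii}, \qquad D_{ij}(A_{jj} - A_{ii}) = -4A_{ij}.
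    \end{equation}
    This proves the first identity. Next, $D_{ij}A_{jl} = -A_{li}$, so that $D_{ij}D_{jl}F = b_{jl}A_{li} = -(b_{jl}/b_{li})D_{li}F$. Finally $D_{ij}A_{lm} = 0$.
\end{proof}

\subsection{One plane}
Spectral gap bounds for von Mises measures that are uniform in the concentration are known, see for example \cite{lmz21}. We include a proof of the version we need. It is the infinitesimal form of the classical M\"obius invariance of the $H^{1/2}$ seminorm on the circle.

\begin{lemma}
\label{lem:circle}
    For every smooth flag function $f$ and all $i \neq j$, we have $\norm{L_{ij}f}^2 \geq 4\norm{D_{ij}f}^2$.
\end{lemma}
\begin{proof}
    Fix $U$ and let $g(t) \coloneqq F(Ue^{tE_{ij}})$. By Proposition \ref{prop:self-concordance}, $g''' = -4g'$, so $g'(t) = ze^{2\mathrm{i}t} + \bar{z}e^{-2\mathrm{i}t}$ for some complex number $z$. The operator $\mathsf{L}\varphi \coloneqq -\varphi'' + g'\varphi'$ on $\pi$-periodic functions is self-adjoint for the weight $e^{-g}$. It has a basis of smooth real eigenfunctions, and its kernel consists of the constants.

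    Let $\varphi = \sum_n c_ne^{2\mathrm{i}nt}$ be a real nonconstant eigenfunction with eigenvalue $\lambda$. Then
    \begin{equation*}
        \lambda c_n = 4n^2c_n + 2\mathrm{i}\big(z(n-1)c_{n-1} + \bar{z}(n+1)c_{n+1}\big).
    \end{equation*}
    Multiply by $n\bar{c}_n$ and sum over $n \geq 1$. With $w \coloneqq \sum_{n \geq 1} z\,n(n+1)c_n\bar{c}_{n+1}$, we obtain
    \begin{equation*}
        \lambda\sum_{n \geq 1} n\abs{c_n}^2 = 4\sum_{n \geq 1} n^3\abs{c_n}^2 + 2\mathrm{i}(w + \bar{w}).
    \end{equation*}
    The last term is purely imaginary and the others are real. Some $c_n$ with $n \geq 1$ is nonzero, because $\varphi$ is real and nonconstant. Therefore $\lambda \geq 4$. Expanding in eigenfunctions, every smooth $\pi$-periodic $\varphi$ satisfies
    \begin{equation*}
        \int_0^\pi (\mathsf{L}\varphi)^2e^{-g}\dd t \geq 4\int_0^\pi \varphi\,(\mathsf{L}\varphi)\,e^{-g}\dd t = 4\int_0^\pi (\varphi')^2e^{-g}\dd t.
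    \end{equation*}
    Apply this to $\varphi(t) = f(Ue^{tE_{ij}})$, for which $\mathsf{L}\varphi$ and $\varphi'$ are the values of $L_{ij}f$ and $D_{ij}f$ along the curve. Integrating over $U$ and using the right invariance of the Haar measure gives the claim.
\end{proof}

\subsection{Two planes}
\begin{lemma}
\label{lem:disjoint}
    For every smooth $f$ and distinct $i, j, l, m$, we have $\inp{L_{ij}f}{L_{lm}f} \geq 0$.
\end{lemma}
\begin{proof}
    By (\ref{eq:commutators}) and the third identity in (\ref{eq:identities}), $D_{ij}$ commutes with both $D_{lm}$ and $D_{lm}^*$. Hence $\inp{L_{ij}f}{L_{lm}f} = \inp{D_{ij}f}{D_{lm}^*D_{lm}D_{ij}f} = \norm{D_{lm}D_{ij}f}^2$.
\end{proof}

Now fix distinct indices $i, j, l$, and abbreviate
\begin{equation*}
    (X_1, X_2, X_3) \coloneqq (D_{ij}, D_{jl}, D_{li}), \qquad (\beta_1, \beta_2, \beta_3) \coloneqq (b_{ij}, b_{jl}, b_{li}), \qquad L_a \coloneqq X_a^*X_a.
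\end{equation*}
Then $\beta_1 + \beta_2 + \beta_3 = 0$. By (\ref{eq:commutators}) and (\ref{eq:identities}),
\begin{equation}
\label{eq:cyclic}
    [X_1, X_2] = X_3, \qquad X_1X_2F = -\frac{\beta_2}{\beta_3}X_3F,
\end{equation}
and the same relations hold after any cyclic permutation of $(1,2,3)$. We write $\sum_{\mathrm{cyc}}$ for the sum over these three permutations.

\begin{lemma}
\label{lem:triple}
    For every smooth $f$,
    \begin{equation*}
        \sum_{\mathrm{cyc}} \frac{\inp{L_1f}{L_2f}}{\beta_1^2\beta_2^2} = \sum_{\mathrm{cyc}} \frac{\norm{X_1f}^2}{\beta_1^2\beta_2\beta_3} + \sum_{\mathrm{cyc}} \frac{\norm{\beta_2X_2X_3f + \beta_3X_3X_2f}^2}{(\beta_1\beta_2\beta_3)^2}.
    \end{equation*}
\end{lemma}
\begin{proof}
    Write $f_a \coloneqq X_af$ and $f_{ab} \coloneqq X_aX_bf$. From $X_2^* = -X_2 + (X_2F)$ and (\ref{eq:cyclic}), we have the operator identity
    \begin{equation*}
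        X_1X_2^* = X_2^*X_1 - X_3 - \frac{\beta_2}{\beta_3}(X_3F).
    \end{equation*}
    Since $\inp{L_1f}{L_2f} = \inp{f_1}{X_1X_2^*f_2}$, this gives
    \begin{equation*}
        \inp{L_1f}{L_2f} = \int \Big(f_{21}f_{12} - f_1f_{32} - \frac{\beta_2}{\beta_3}(X_3F)f_1f_2\Big) \dd\mu.
    \end{equation*}
    By (\ref{eq:ibp}), we may replace $(X_3F)f_1f_2$ with $X_3(f_1f_2) = f_{31}f_2 + f_1f_{32}$. This is the step that removes $A$ from the integrand. Multiplying by $\beta_3^2$ and using $\beta_2 + \beta_3 = -\beta_1$, we get
    \begin{equation*}
        \beta_3^2\inp{L_1f}{L_2f} = \int \big(\beta_3^2f_{12}f_{21} + \beta_1\beta_3f_1f_{32} - \beta_2\beta_3f_2f_{31}\big) \dd\mu.
    \end{equation*}
    Sum over cyclic permutations and collect the three terms that contain $p \coloneqq f_{23}$ or $q \coloneqq f_{32}$. The result is
    \begin{equation*}
        \sum_{\mathrm{cyc}} \beta_3^2\inp{L_1f}{L_2f} = \sum_{\mathrm{cyc}} \int \big(\beta_1^2pq + \beta_1\beta_3f_1q - \beta_1\beta_2f_1p\big)\dd\mu.
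    \end{equation*}
    The commutation relation gives $f_1 = p - q$. The integrand is therefore
    \begin{align*}
        \beta_1(\beta_1 + \beta_2 + \beta_3)pq - \beta_1(\beta_2p^2 + \beta_3q^2) &= (\beta_2 + \beta_3)(\beta_2p^2 + \beta_3q^2) \\
        &= (\beta_2p + \beta_3q)^2 + \beta_2\beta_3f_1^2.
    \end{align*}
    Dividing by $(\beta_1\beta_2\beta_3)^2$ finishes the proof.
\end{proof}

\subsection{The curvature bound}
\begin{proof}[Proof of Proposition \ref{prop:curvature}]
    Expand $\norm{\mathcal{L}f}^2$ using (\ref{eq:generator}). Two distinct pairs of indices are either disjoint, or contained in a unique triple, and every cross term appears twice. Apply Lemma \ref{lem:circle} to the diagonal terms, Lemma \ref{lem:disjoint} to the disjoint pairs, and Lemma \ref{lem:triple}, without its last sum, to each triple. This gives
    \begin{equation*}
        \norm{\mathcal{L}f}^2 \geq \sum_{i<j} \frac{\norm{D_{ij}f}^2}{b_{ij}^2}\bigg(\frac{4}{b_{ij}^2} + \sum_{l \neq i,j} \frac{2}{b_{jl}b_{li}}\bigg).
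    \end{equation*}
    On the other hand, by (\ref{eq:force}),
    \begin{equation*}
        h_{ij} = \frac{2}{b_{ij}} + \sum_{l \neq i,j}\Big(\frac{1}{b_{il}} - \frac{1}{b_{jl}}\Big) = \frac{2}{b_{ij}} + b_{ij}\sum_{l \neq i,j}\frac{1}{b_{jl}b_{li}}.
    \end{equation*}
    The expression in parentheses in the first display is thus $2h_{ij}/b_{ij}$.
\end{proof}

\section{Technical lemmas}
\label{apdx:lemmas}
\subsection{A uniform Poincar\'e constant}
The next lemma handles spectra for which $\gamma$ is small or zero. It relies on Theorem \ref{thm:variance}, whose proof uses only Appendices \ref{apdx:background} and \ref{apdx:analysis}.

\begin{lemma}
\label{lem:poincare}
    If $B$ is balanced, then $\Var(f) \leq K\norm{\nabla f}^2$ for all $C^1$ flag functions $f$, with $K$ as in Theorem \ref{thm:sampler}.
\end{lemma}
\begin{proof}
    When $\gamma > 0$, the constant $1/(2\gamma)$ follows from Theorem \ref{thm:variance}. It remains to obtain the constant $d^{11}(1+\sigma)^2$. Shift $b$ so that $\sum_i b_i = 0$, and let $s \coloneqq b_1 - b_d$. Then $\norm{b}_2^2 \leq ds^2/4$.

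    We first bound the gaps of $b$ from below. The partial sums
    \begin{equation*}
        H_k \coloneqq \sum_{i \leq k} h_i = \sum_{i \leq k < j} \frac{1}{b_{ij}}
    \end{equation*}
    are nonnegative, vanish at $k = 0$ and $k = d$, and are concave in $k$ by balance. Hence $H_k \leq dH_l$ for all $1 \leq k, l \leq d-1$. Choosing $l$ with $b_l - b_{l+1} \geq s/d$, we find
    \begin{equation}
    \label{eq:gaps}
        \frac{1}{b_k - b_{k+1}} \leq H_k \leq dH_l \leq \frac{d^3}{4(b_l - b_{l+1})} \leq \frac{d^4}{4s}.
    \end{equation}

    We now move $b$ slightly to make it strictly balanced. Let $\eta \coloneqq 1/(2d(1+\sigma)) \leq 1/4$ and $\kappa \coloneqq 16\eta^2/(ds^2)$. On the open set $\{x_1 > \dotsb > x_d\}$, the function
    \begin{equation*}
        x \mapsto \sum_{i<j}\log(x_i - x_j) - \inp{h}{x} - \frac{\kappa}{2}\norm{x}_2^2
    \end{equation*}
    tends to $-\infty$ at the boundary and at infinity, so it has a maximizer $x$. Write $x_{ij} \coloneqq x_i - x_j$, and let $h(x)$ be the forces (\ref{eq:force}) of $x$. The first order condition reads $h(x) = h + \kappa x$. Taking the inner product with $b - x$ gives
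    \begin{equation*}
        \sum_{i<j} \frac{(b_{ij} - x_{ij})^2}{b_{ij}x_{ij}} = \inp{h(x) - h}{b - x} = \kappa\inp{x}{b-x} \leq \frac{\kappa}{4}\norm{b}_2^2 \leq \eta^2.
    \end{equation*}
    Each ratio $y = x_{ij}/b_{ij}$ thus satisfies $(y-1)^2 \leq \eta^2y$. This forces $y \leq 2$, and then $\abs{y-1} \leq 2\eta \leq 1/2$. Together with $h_{ij} \geq 0$ and (\ref{eq:gaps}), we get for $i < j$
    \begin{equation*}
        x_{ij}\big(h_i(x) - h_j(x)\big) \geq \kappa x_{ij}^2 \geq \frac{16\eta^2}{ds^2} \cdot \frac{4s^2}{d^8} = \frac{16}{d^{11}(1+\sigma)^2}.
    \end{equation*}
    By Theorem \ref{thm:variance}, the measure associated with $A$ and $\diag(x)$ has Poincar\'e constant at most $d^{11}(1+\sigma)^2/32$ on flag functions. Moreover $\spr(\diag(b - x)) \leq 2\eta s$. By (\ref{eq:osc}), the difference of the two potentials has oscillation at most $d\sigma\eta/2 \leq 1/4$. The claim follows from (\ref{eq:holley}).
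\end{proof}

\subsection{The proposal distribution}
The matrix $S$ in the algorithm has Lebesgue density proportional to $(1 - \abs{S}^2/r^2)_+^2$, and $1 - \abs{S}^2/r^2$ has the $\mathrm{Beta}(3, N/2)$ distribution. By Appendix \ref{apdx:background}, the rotation $R$ has density
\begin{equation*}
    q(R) = c\,\big(1 - \abs{S}^2/r^2\big)_+^2\det(I+S)^{d-1}
\end{equation*}
with respect to the Haar measure, for some constant $c > 0$. Extended by zero, $q$ is a $C^1$ function on $\SO(d)$, and $q(R^T) = q(R)$.

\begin{lemma}
\label{lem:proposal}
    The following hold.
    \begin{enumerate}
        \item[(i)] If $q(R) > 0$, then $\abs{F(RU) - F(U)} \leq 1/4$ for all $U$.
        \item[(ii)] $J \coloneqq \int_{q > 0} \abs{\nabla q}^2/q \dd R \leq 81d^5(1+\sigma)^2$.
        \item[(iii)] $\norm{q}_\infty \leq 2\,(13d(1+\sigma))^{d^2}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) Center $A$ and $B$, and write $\norm{\cdot}_1$ for the nuclear norm. Since $R - I = 2(I-S)^{-1}S$, we have $\norm{R-I}_1 \leq 2\norm{S}_1 \leq 2\sqrt{2d}\,r$. Therefore
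    \begin{equation*}
        \abs{F(RU) - F(U)} \leq \norm{A}_{\op}\norm{B}_{\op}\norm{R-I}_1 \leq \frac{\sigma\sqrt{2d}\,r}{2} \leq \frac{\sqrt{2}}{6} < \frac{1}{4}.
    \end{equation*}

    (ii) Let $q(R) > 0$, and differentiate along $Re^{tE}$ with $\abs{E} = 1$. By (\ref{eq:cayley}), $\dot{S} = \frac{1}{2}(I+S)E(I-S)$, so $\abs{\dot{S}} \leq 1$ by (\ref{eq:cayley_bounds}). The derivative of $\log\det(I+S)$ is $\Tr((I+S)^{-1}\dot{S}) = -\frac{1}{2}\Tr(ES)$, which is at most $r$ in absolute value. Hence
    \begin{equation*}
        \abs{\nabla\log q} \leq \frac{4}{r\,(1 - \abs{S}^2/r^2)} + dr.
    \end{equation*}
    The Beta distribution gives $\Exp[(1 - \abs{S}^2/r^2)^{-2}] = (N+4)(N+2)/8$. Using $dr^2 \leq 1/9$ and $d \geq 2$,
    \begin{equation*}
        \sqrt{J} \leq \frac{\sqrt{2}(N+4)}{r} + \frac{1}{9r} \leq \frac{2(N+4)}{r} \leq \frac{3d^2}{r}.
    \end{equation*}
    Substituting the value of $r$ proves (ii).

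    (iii) Let $\delta \coloneqq r/\sqrt{2d}$. By comparing volumes in $\R^{d \times d}$, a maximal $\delta$-separated subset of $\SO(d)$ in operator norm has at most $(3/\delta)^{d^2}$ points. The ball $\{\norm{R - I}_{\op} \leq \delta\}$ therefore has Haar measure at least $(\delta/3)^{d^2}$. On this ball $\norm{S}_{\op} \leq \delta$, so $\abs{S} \leq r/2$ and $q \geq 9c/16$. Since $q$ integrates to one, $c \leq (16/9)(3/\delta)^{d^2}$. Finally, (\ref{eq:cayley_bounds}) gives $q \leq ce^{dr^2} \leq ce^{1/9}$, and we have $(16/9)e^{1/9} \leq 2$ and $3/\delta \leq 13d(1+\sigma)$.
\end{proof}

\subsection{The spectral gap of the chain}
Let $P$ be the transition operator of the chain. It is reversible with respect to $\mu$, because $q(R^T) = q(R)$. It is positive semidefinite on $L^2(\mu)$, because the chain stays put with probability at least $1/2$. It preserves flag functions, because $R$ acts on the left and $\Gamma$ on the right. The next lemma is a standard smoothing argument.

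\begin{lemma}
\label{lem:chain}
    Suppose that $\Var(f) \leq K\norm{\nabla f}^2$ for all $C^1$ flag functions, and let $\tau \coloneqq 900(1+K)d^5(1+\sigma)^2$. Then $\norm{Pf} \leq (1 - 1/\tau)\norm{f}$ for every flag function $f \in L^2(\mu)$ with mean zero.
\end{lemma}
\begin{proof}
    Define
    \begin{equation*}
        \bar{f}(U) \coloneqq \int f(RU)q(R)\dd R = \int f(V)q(VU^T)\dd V, \qquad T(U) \coloneqq \int \big(f(RU) - f(U)\big)^2q(R)\dd R.
    \end{equation*}
    Then $\bar{f}$ is a $C^1$ flag function, and $(f - \bar{f})^2 \leq T$ by Jensen's inequality.

    Fix $U$ and a skew-symmetric $E$ with $\abs{E} = 1$. Replacing $U$ by $Ue^{tE}$ replaces $R = VU^T$ by $Re^{-tUEU^T}$. So the derivative of $q(VU^T)$ at $t = 0$ is at most $\abs{\nabla q(R)}$ in absolute value, and it vanishes where $q$ does. It also integrates to zero in $V$, so we may subtract the constant $f(U)$ from $f(V)$ when differentiating $\bar{f}$. The Cauchy--Schwarz inequality then gives $\abs{\nabla\bar{f}}^2 \leq JT$. Consequently,
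    \begin{equation*}
        \Var(f) \leq 2\norm{f - \bar{f}}^2 + 2\Var(\bar{f}) \leq 2(1 + KJ)\int T \dd\mu.
    \end{equation*}
    By Lemma \ref{lem:proposal}(i), every proposal is accepted with probability at least $e^{-1/4}/2 \geq 3/8$. Hence
    \begin{equation*}
        \inp{f}{(I-P)f} \geq \frac{3}{16}\int T \dd\mu \geq \frac{3}{32(1+KJ)}\Var(f) \geq \frac{\Var(f)}{\tau},
    \end{equation*}
    where the last step uses Lemma \ref{lem:proposal}(ii). Since $P$ is positive semidefinite, the claim follows.
\end{proof}

\section{Proofs of main results}
\label{apdx:proofs}
\subsection{Proof of Theorem \ref{thm:variance}}
\textbf{The inequality.} Convolution on the left approximates $C^1$ flag functions by smooth ones, so we may take $f$ smooth. We may also take $\int f \dd\mu = 0$. The operator $\mathcal{L}$ is elliptic and self-adjoint on the compact connected manifold $\SO(d)$, and its kernel consists of the constants. Hence $\mathcal{L}g = f$ has a smooth solution $g$. Averaging over $\Gamma$ makes $g$ a flag function. Since all the products $b_{ij}h_{ij}$ are positive, the Cauchy--Schwarz inequality gives
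\begin{equation*}
    \norm{f}^2 = \inp{f}{\mathcal{L}g} = \sum_{i<j}\frac{\inp{D_{ij}f}{D_{ij}g}}{b_{ij}^2} \leq \bigg(\sum_{i<j}\frac{\norm{D_{ij}f}^2}{2b_{ij}h_{ij}}\bigg)^{1/2}\bigg(\sum_{i<j}\frac{2h_{ij}}{b_{ij}^3}\norm{D_{ij}g}^2\bigg)^{1/2}.
\end{equation*}
By Proposition \ref{prop:curvature}, the last factor is at most $\norm{\mathcal{L}g} = \norm{f}$. This proves (\ref{eq:variance}).

\textbf{The equality case.} Let $A = 0$ and $M_{ii} \coloneqq u_i^TMu_i$. For any vector $z$, let $f_z \coloneqq \sum_i z_iM_{ii}$. The computation in (\ref{eq:first_derivatives}) shows that
\begin{equation}
\label{eq:linear}
    L_{ij}f_z = -D_{ij}^2f_z = 2(z_i - z_j)(M_{ii} - M_{jj}).
\end{equation}
Taking $z = h$, we find
\begin{equation*}
    \sum_{i<j}\frac{L_{ij}f_h}{2b_{ij}h_{ij}} = \sum_{i<j}\frac{M_{ii} - M_{jj}}{b_{ij}} = \sum_i h_iM_{ii} = f_h.
\end{equation*}
In particular $f_h$ has mean zero. Taking the inner product with $f_h$ gives equality in (\ref{eq:variance}). \qed

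\subsection{Proof of Corollary \ref{cor:brockett}}
For $b_i = d - i$, we have $h_i = \sum_{m=1}^{d-i} 1/m - \sum_{m=1}^{i-1} 1/m$. Hence
\begin{equation*}
    h_i - h_{i+1} = \frac{1}{d-i} + \frac{1}{i} \geq \frac{4}{d}.
\end{equation*}
So $b_{ij}h_{ij} \geq 4(j-i)^2/d$, and both the bound on $\gamma$ and the inequality follow.

For the lower bound on the constant, take $A = 0$, a nonzero symmetric $M$ with trace zero, and $z_i = b_i - (d-1)/2$. By symmetry $\Exp[M_{ii}] = 0$, $\Exp[M_{ii}^2] = v$ and $\Exp[M_{ii}M_{jj}] = v'$ for $i \neq j$, where $v > v'$ do not depend on the indices. As $\sum_i z_i = 0$, we get $\Var(f_z) = (v - v')\norm{z}_2^2$. By (\ref{eq:linear}),
\begin{equation*}
    \norm{D_{ij}f_z}^2 = \inp{f_z}{L_{ij}f_z} = 2(v - v')(j-i)^2.
\end{equation*}
The ratio of $\Var(f_z)$ to the sum in the corollary is therefore $\norm{z}_2^2/(d(d-1)) = (d+1)/12$. \qed

\subsection{Proof of Theorem \ref{thm:sampler}}
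Let $\rho_t$ be the density of $U^{(t)}$ with respect to $\mu$, and let $g_t \coloneqq \rho_t - 1$. By reversibility $g_t = P^tg_0$. The function $g_0$ is a flag function with mean zero. With $\omega \coloneqq d\sigma/4$, (\ref{eq:osc}) gives $\rho_0 \leq e^{\omega}$ and $\norm{g_0}_\infty \leq e^{\omega}$. Let $\vartheta \coloneqq 1 - 1/\tau \geq 3/4$. Lemmas \ref{lem:poincare} and \ref{lem:chain} give
\begin{equation*}
    \norm{g_t} \leq \vartheta^te^{\omega}.
\end{equation*}
From any point, the chain rejects with probability at most $5/8$, and its accepted moves have density at most $\norm{q}_\infty$ with respect to the Haar measure. Therefore
\begin{equation*}
    \norm{g_{t+1}}_\infty \leq \frac{5}{8}\norm{g_t}_\infty + \norm{q}_\infty\int\abs{g_t}\dd U \leq \frac{5}{8}\norm{g_t}_\infty + \norm{q}_\infty e^{\omega}\norm{g_t}.
\end{equation*}
Iterating, and using $\vartheta - 5/8 \geq 1/8$ and $\norm{q}_\infty \geq 1$, we obtain
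\begin{equation*}
    \norm{g_t}_\infty \leq \Big(\frac{5}{8}\Big)^te^{\omega} + \norm{q}_\infty e^{2\omega}\frac{\vartheta^t}{\vartheta - 5/8} \leq 9\norm{q}_\infty e^{2\omega - t/\tau}.
\end{equation*}
By Lemma \ref{lem:proposal}(iii), the right-hand side is at most $\eps$ under (\ref{eq:steps}). \qed

\subsection{Proof of Corollary \ref{cor:integral}}
Center $A$ and $B$, which changes $Z$ by an explicit factor, so that $\abs{F} \leq d\sigma/8$. Let $m \coloneqq 1 + \lceil d^2\sigma^2\rceil$. For $j = 0, \dotsc, m$, let $\mu_j$ and $Z_j$ be the measure and the normalizing constant associated with $(j/m)A$ and $B$. Then
\begin{equation*}
    Z_0 = 1, \qquad Z_m = Z, \qquad \frac{Z_{j+1}}{Z_j} = \int e^{-F/m}\dd\mu_j.
\end{equation*}
Use Theorem \ref{thm:sampler} with accuracy $\eps/(8m)$ to draw independent approximate samples $V_j$ of $\mu_j$, and set $Y \coloneqq \prod_{j=0}^{m-1}e^{-F(V_j)/m}$. The pointwise guarantee gives $\abs{\Exp[Y] - Z} \leq \eps Z/4$.

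Each factor of $Y$ lies in $[e^{-\delta}, e^{\delta}]$, with $\delta = d\sigma/(8m) \leq 1/(8\sqrt{m})$. Its variance divided by its squared mean is thus at most $(e^{2\delta} - 1)^2 \leq 16\delta^2 \leq 1/(4m)$. By independence,
\begin{equation*}
    \Var(Y) \leq (e^{1/4} - 1)\Exp[Y]^2 \leq \Exp[Y]^2/3.
\end{equation*}
Let $\widehat{Z}$ be the average of $\lceil 6/\eps^2\rceil$ independent copies of $Y$. By Chebyshev's inequality, $\abs{\widehat{Z} - \Exp[Y]} \leq \eps\Exp[Y]/2$ with probability at least $3/4$. On this event $\abs{\widehat{Z} - Z} \leq \eps Z$. The algorithm makes polynomially many calls to the sampler, and each call takes polynomial time. \qed

\end{document}
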